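\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb,hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\EX}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\arx}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{con}[thm]{Corollary}

\title{Mixing Time for Three-Particle Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Place $n$ particles of three strengths in a row, and repeatedly let a random pair of neighbors compete for the higher
position, each winning with probability proportional to its strength. Haddadan and Winkler proved that this Markov chain
mixes in $\mathcal{O}(n^{10})$ steps when consecutive strengths differ by a factor of more than two.

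We give a short, elementary and self-contained proof of their theorem. It yields the optimal order $\mathcal{O}(n^2)$, with a
constant that does not depend on the strengths. A potential function shows that from every starting state the chain is
completely sorted after $\mathcal{O}(n^2)$ steps with probability bounded away from zero, and this alone forces mixing.
\end{abstract}

\section{Introduction}\label{intro}

Rankings, shuffled decks and self-organizing lists all give rise to random orderings of $n$ items. An
\emph{adjacent transposition} chain samples such an ordering by repeatedly choosing two neighbors $i$ and $j$ and
putting $i$ first with a prescribed probability $p_{i,j}$. Its mixing time $t_\epsilon(\mathcal M)$ is the least $t$ such that,
from every starting state, the distribution of the chain $\mathcal M$ after $t$ steps is within total variation distance
$\epsilon$ of stationarity. We abbreviate $t_{1/4}(\mathcal M)$ to $t(\mathcal M)$.

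\smallskip

Fill \cite{Fill} conjectured that among chains whose $p_{i,j}$ are monotone in a natural sense, the unbiased one has the
smallest spectral gap. A central example is the \emph{gladiator chain}, in which every item has a strength and wins a
comparison with probability proportional to it. We first recall the results that bear on this paper.

\medskip

\textbf{1. No bias and constant bias.} Wilson \cite{Wilson} showed that the unbiased chain mixes in $\Theta(n^3\log n)$
steps. When $p_{i,j}=p>1/2$ for all $i<j$, Benjamini et al.\ \cite{BBHM} obtained $\Theta(n^2)$. They split the items into
two classes at each possible threshold, which reduces the problem to the asymmetric exclusion process.

\smallskip

\textbf{2. Few types of items.} Haddadan and Winkler \cite{HW} studied gladiators of three strengths. Their main theorem
bounds by $\mathcal O(n^{10})$ the mixing time of the \emph{particle system} in which gladiators of equal strength are
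identified. The proof introduces an auxiliary chain with long-range moves, and uses comparison, canonical paths and
$q$-binomial estimates. Miracle and Streib \cite{MS}, and then Miracle, Streib and Streib \cite{MSS}, treated more types by
iterated decomposition.

\smallskip

\textbf{3. General bias.} Gheissari, Lee and Vigoda \cite{GLV} proved a $\Theta(n^2)$ bound whenever
$p_{i,j}>1/2+\varepsilon$ for all $i<j$. They follow a burn-in period with a spatial mixing estimate and a multiscale analysis
of block dynamics. Their theorem implies an $\mathcal O(n^2)$ bound for the particle system, as one sees by labeling the
particles and biasing the swaps within each type.

\smallskip

\textbf{4. Fill's conjecture.} Greaves and Zhu \cite{GZ} proved the conjecture, and theirs is the shortest earlier route to
the theorem of \cite{HW} that we know. They write the chain as an average of orthogonal projections, bound the angle between
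consecutive projections using the spectrum of the three-item chain, and combine these bounds through the least eigenvalue of a
tridiagonal matrix. The spectral gap is then converted into a mixing time, at the cost of a factor $\log(1/\pi_{\min})$ that
depends on the strengths.

\medskip

\textbf{Our Contribution.} We prove the theorem of Haddadan and Winkler by following one real-valued function along one copy
of the chain. After $\mathcal O(n^2)$ steps the function has bounded expectation, so the arrangement is likely to be a bounded
number of swaps away from sorted. The sorted arrangement has at most two places where unlike particles meet. Near it, therefore,
almost every step does nothing, and the chain has a constant chance of making exactly the swaps that finish the sorting. Thus
all starting states lead to \emph{the same state} with constant probability, which is all that mixing requires.

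The proof uses no auxiliary chain, no eigenvalues, and no earlier theorem on mixing. It does not even use reversibility or the
formula for the stationary distribution. What we claim as new is the proof: the bound follows from \cite{GLV}, and both
\cite{GLV} and \cite{GZ} cover many chains that our argument does not.

\medskip

\textbf{Remark.} Our ingredients have a history. The splitting into two classes is from \cite{BBHM}. Exponentiating the
height function of an exclusion process goes back to G\"artner \cite{Gartner}, and was applied to mixing times in
\cite{GRS,LP,LL}. In particular, \eqref{local} below is a one-sided version of an identity that Levin and Peres \cite{LP} prove
for two types. Lemma~\ref{drift} plays the role of the burn-in lemma of \cite{GLV}, which is derived there from known results
on the exclusion process; our observation is that with three types the stages after burn-in can be dropped. Deducing mixing
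from visits to an extreme configuration is an idea used in \cite{BBHM,GRS}, and the overall scheme is the classical one of a
drift inequality followed by Doeblin's argument \cite{MT}.

\medskip

Section~\ref{results} defines the chains and states the results. Section~\ref{proof} contains the entire proof of the main
theorem. Section~\ref{glad} gives an application to the gladiator chain.

\section{Definitions and Results}\label{results}

Fix three types $A,B,C$ with strengths $0<s_A<s_B<s_C$, and nonnegative integers $a,b,c$ with $a+b+c=n\ge2$. Put $N=n-1$.

\begin{defin}\textbf{Linear particle system.}\label{defparts}
The states of $\EX_3(n)$, called arrangements, are the words with $a$ letters $A$, $b$ letters $B$ and $c$ letters $C$.
In one step, $i\in\{1,\dots,N\}$ is chosen uniformly. If positions $i$ and $i+1$ hold the same type, nothing changes.
If they hold different types $x$ and $y$, the pair is put in the order $xy$ with probability $s_y/(s_x+s_y)$, and in the
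order $yx$ otherwise.\footnote{Stronger particles thus tend to the right. The opposite convention gives the mirror image of
this chain.}
\end{defin}

\begin{defin}\textbf{Gladiator chain.}
The states of $\G_3(n)$ are the orderings of $n$ named gladiators, who form teams $A,B,C$ of sizes $a,b,c$. A step is as in
Definition~\ref{defparts}, except that two chosen teammates are ordered by a fair coin.
\end{defin}

The main theorem of \cite{HW} states that $t(\EX_3(n))=\mathcal O(n^{10})$ if $s_A/s_B,\,s_B/s_C<1/2$. We prove it in the
following stronger form.

\begin{thm}\label{mainthm}
If $s_A/s_B,\,s_B/s_C\le 1/2$, then $t(\EX_3(n))=\mathcal O(n^2)$. The implied constant depends neither on the strengths nor
on $a,b,c$.
\end{thm}

From their theorem Haddadan and Winkler deduce that $t(\G_3(n))=\mathcal O(n^{18})$. In Section~\ref{glad} we recover this
consequence too, with a smaller exponent.

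\begin{con}\label{gladcor}
Under the same hypothesis, $t(\G_3(n))=\mathcal O(n^3\log n)$.
\end{con}

\section{Three-Particle Systems (Proof of the Main Theorem)}\label{proof}

Let $(X_t)$ be the chain $\EX_3(n)$, let $P$ be its transition matrix, and let $\sigma^*=A^aB^bC^c$ be the sorted
arrangement. We use the hypothesis only in the following form:
\begin{equation}\label{bias}
\text{\emph{a chosen pair of unlike particles ends with the weaker on the left with probability at least $2/3$.}}
\end{equation}
We define a potential $V$, show that it soon becomes small, and show that once it is small the chain has a constant chance of
reaching $\sigma^*$. Since the theorem is asymptotic, we assume $N\ge104$.\footnote{The bound is uniform in the strengths for
$N<104$ as well. In Lemma~\ref{finish}, use $25$ steps instead of $N$: making the $k$ swaps at once and then staying at
$\sigma^*$ has probability at least $(2/(3N))^{25}\ge 156^{-25}$. Then take $T=36n^2+25$ in the final proof.}

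\medskip

\textbf{The Potential.} We split the types into \emph{light} and \emph{heavy} in two ways, $A\,|\,BC$ and $AB\,|\,C$, with
the light types written first. Fix one of these splits, and let $m$ be the number of light particles. For an arrangement
$\sigma$ and $0\le i\le n$, let
\[
H_i=\#\{\text{heavy particles in positions}\le i\}+\#\{\text{light particles in positions}>i\}.
\]
Then $H_i-H_{i-1}$ is $+1$ if position $i$ is heavy and $-1$ if it is light. A swap at positions $i,i+1$ changes no $H_j$
with $j\ne i$. The two counts that make up $H_i$ differ by $i-m$, so $H_i\ge|i-m|$, with equality for $i=0$ and $i=n$. Put
\[
u_i=2^{H_i/2},\qquad u_i^*=2^{|i-m|/2},\qquad v_i=u_i-u_i^*,\qquad W(\sigma)=\sum_{i=1}^{N}v_i .
\]
Thus $v_i\ge0$ and $v_0=v_n=0$. Let $V(\sigma)$ be the sum of $W(\sigma)$ over the two splits. Since $H_i\le n$, we have
$0\le V\le 2n\,2^{n/2}\le4^n$.

\smallskip

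Call a pair of neighbors a \emph{descent} if the left one is strictly stronger.

\begin{lemma}\label{sort}
Every arrangement $\sigma$ can be turned into $\sigma^*$ by at most $V(\sigma)$ swaps of descents.
\end{lemma}

\begin{proof}
Every arrangement other than $\sigma^*$ has a descent. For at least one split, this descent is a heavy particle followed by a
light one. Swapping it lowers $H_i$ by $2$, so $u_i$ is halved; as the new $u_i$ is at least $1$, $W$ drops by at least $1$.
For a split that puts both particles in the same class, $W$ does not change. So each such swap lowers $V$ by at least $1$,
and $V$ is never negative.
\end{proof}

\begin{lemma}\label{drift}
From any starting arrangement, $\E V(X_t)\le13$ for all $t\ge36n^2$.
\end{lemma}

\begin{proof}
Fix a split and an arrangement $\sigma$. Let $\bar u_i$ be the expected value of $u_i$ after one step from $\sigma$, given that
$i$ is chosen. With $\rho=\sqrt2/3$, we claim that
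\begin{equation}\label{local}
\bar u_i\le\rho\,(u_{i-1}+u_{i+1}).
\end{equation}
If positions $i$ and $i+1$ are both light or both heavy, then $\bar u_i=u_i$ and
$u_{i-1}+u_{i+1}=(\sqrt2+1/\sqrt2)\,u_i=u_i/\rho$, so equality holds. Otherwise $u_{i-1}=u_{i+1}$, and the new value of
$u_i$ is $u_{i-1}/\sqrt2$ or $\sqrt2\,u_{i-1}$, according as the light particle ends on the left or on the right. By
\eqref{bias},
\[
\bar u_i\le\Bigl(\frac23\cdot\frac1{\sqrt2}+\frac13\cdot\sqrt2\Bigr)u_{i-1}=2\rho\,u_{i-1},
\]
which proves the claim.

Next, $\rho\,(u^*_{i-1}+u^*_{i+1})$ equals $u_i^*$ if $i\ne m$, and equals $\frac43=u_i^*+\frac13$ if $i=m$. Subtracting this
from \eqref{local} gives
\[
\bar u_i-u_i\le\rho\,(v_{i-1}+v_{i+1})-v_i+\tfrac13\one_{i=m}.
\]
Average over $i=1,\dots,N$. Since $v_i\ge0$, $v_0=v_n=0$ and $2\rho\le17/18$ (that is, $288\le289$), the expected change of
$W$ in one step is at most
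\[
\frac{(2\rho-1)W(\sigma)+\frac13}{N}\le\frac{6-W(\sigma)}{18N}.
\]
Adding over the two splits, the expected change of $V$ is at most $(12-V(\sigma))/(18N)$. By induction on $t$,
\[
\E V(X_t)-12\le\Bigl(1-\frac1{18N}\Bigr)^t4^n,
\]
and for $t\ge36n^2$ the right side is at most $e^{-2n}4^n<1$.
\end{proof}

\begin{lemma}\label{finish}
There is an absolute constant $\delta>0$ such that $P^N(\sigma,\sigma^*)\ge\delta$ whenever $V(\sigma)<26$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sort} there is a path from $\sigma$ to $\sigma^*$ made of $k\le25$ swaps of descents. By \eqref{bias}, each of
these transitions has probability at least $2/(3N)$. The arrangement $\sigma^*$ has at most two pairs of unlike neighbors, and
a swap creates at most two more. So every arrangement on the path has at most $52$ such pairs, and there the chain stays put
with probability at least $1-52/N$.

There are $\binom Nk$ ways to follow the path in $N$ steps, moving $k$ times and staying put otherwise. Using
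$\binom Nk\ge(N/25)^k$, and $1-x\ge4^{-x}$ for $0\le x\le1/2$, we get
\[
P^N(\sigma,\sigma^*)\ge\binom Nk\Bigl(\frac2{3N}\Bigr)^k\Bigl(1-\frac{52}N\Bigr)^{N}
\ge\Bigl(\frac2{75}\Bigr)^{25}4^{-52}=:\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $T=37n^2$ and $\eta=\delta/2$. For $t\ge T$, Lemma~\ref{drift} and Markov's inequality show that $V(X_{t-N})<26$ with
probability at least $1/2$. By Lemma~\ref{finish},
\begin{equation}\label{atom}
P^t(\sigma,\sigma^*)\ge\eta\qquad\text{for every arrangement $\sigma$ and every $t\ge T$.}
\end{equation}
Hence $P^T=\eta J+(1-\eta)Q$, where every row of $J$ is the point mass at $\sigma^*$ and $Q$ is a stochastic matrix. Any two
distributions $\mu,\nu$ satisfy $\mu J=\nu J$, so $(\mu-\nu)P^T=(1-\eta)(\mu Q-\nu Q)$. Iterating, with $\nu$ the stationary
distribution $\pi$,
\[
\|\mu P^{jT}-\pi\|_{\rm TV}=(1-\eta)^j\,\|\mu Q^j-\pi Q^j\|_{\rm TV}\le(1-\eta)^j .
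\]
Therefore $t_\epsilon(\EX_3(n))\le37n^2\lceil\eta^{-1}\ln(1/\epsilon)\rceil$.
\end{proof}

\begin{remark}
The constant we obtain is very large, but the order $n^2$ cannot be improved. For $a=b=c=n/3$, sorting $C^cB^bA^a$ takes
$n^2/3$ swaps. By Lemma~\ref{sort}, the chain started there needs at least $n^2/3-25$ steps to enter the set $\{V<26\}$.
Letting $t\to\infty$ in Lemma~\ref{drift} shows that this set has stationary probability at least $1/2$.
\end{remark}

\section{Gladiators in Three Teams}\label{glad}

Erasing the names turns $\G_3(n)$ into $\EX_3(n)$, so it remains to mix the order within each team. We use Aldous's coupling
for the unbiased chain \cite{Aldous}, together with \eqref{atom}. Nothing in this section is needed for Theorem~\ref{mainthm}.

\begin{proof}[Proof of Corollary~\ref{gladcor}]
It suffices to couple two copies of $\G_3(n)$, started anywhere, so that they agree after $\mathcal O(n^3\log n)$ steps with
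probability at least $3/4$. After $t_{1/16}(\EX_3(n))=\mathcal O(n^2)$ steps they can be coupled to show the same arrangement
of types with probability at least $7/8$. Suppose that they do, and reset the time to $0$.

From now on choose the same position in both copies, and give fights between different teams the same outcome. The copies then
share one arrangement $X_t$. When teammates are chosen, couple the two fair coins so that any gladiator who belongs to the
chosen pair in both copies lands in the same position in both. If there is no such gladiator, toss the coins independently.

Fix a gladiator $g$ in a team of size $\ell$. His \emph{rank} in a copy is his place within his team, counted from the left.
A step changes a rank by at most $1$. His two ranks stay equal once they are equal, and if both change in the same step they
become equal. So they cannot cross, and they agree from the first time $\tau$ at which the initially smaller one, $R_t$,
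equals $\ell$.

Let $\F_t$ record the chosen positions and the arrangements up to time $t$, and put
\[
f_t(j)=\Pr(R_t=j,\ \tau>t\mid\F_t),\qquad F_t=\sum_{j=1}^{\ell}f_t(j)^2\le1 .
\]
The coins of either copy are independent of the positions and arrangements. So a step that chooses the members of $g$'s team
with ranks $j$ and $j+1$ replaces $f_t(j)$ and $f_t(j+1)$ by their mean, and then resets the value at $\ell$ to $0$. This lowers
$F_t$ by at least $\frac12(f_t(j)-f_t(j+1))^2$. All other steps leave $f_t$ unchanged, so $F_t$ never increases. When
$X_t=\sigma^*$ the team stands together, and each $j<\ell$ is chosen with probability $1/N$. The expected decrease of $F_t$,
given $\F_t$, is then at least
\[
\frac1{2N}\sum_{j<\ell}\bigl(f_t(j)-f_t(j+1)\bigr)^2\ge\frac{F_t}{2n^3},
\]
by the Cauchy--Schwarz inequality and $f_t(\ell)=0$.

Now fix $t$ and let $\Delta=\E F_t-\E F_{t+2T}\ge0$. For $t+T\le s<t+2T$, \eqref{atom} gives
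\[
\E\bigl[F_s\one_{X_s=\sigma^*}\bigr]\ge\E\bigl[F_t\one_{X_s=\sigma^*}\bigr]-\E[F_t-F_s]\ge\eta\,\E F_t-\Delta .
\]
Summing the expected decreases at these $T$ times, we find $\Delta\ge\frac{T}{2n^3}(\eta\,\E F_t-\Delta)$. Since
$2n^3/T\le n$, it follows that $\Delta\ge\frac{\eta}{n+1}\E F_t$. Hence $\E F_t\le1/(64n^3)$ after $\mathcal O(n\log n)$ blocks of
$2T$ steps, and at that time
\[
\Pr(\tau>t)=\E\sum_jf_t(j)\le\sqrt{n\,\E F_t}\le\frac1{8n}.
\]
By a union bound, with probability at least $7/8$ every gladiator has the same rank in both copies, and then the copies agree.
The two stages together fail with probability at most $1/4$.
\end{proof}

\end{document}
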